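\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newenvironment{remark}{\refstepcounter{theorem}
\noindent{\bf Remark \thetheorem} }{}
\newenvironment{example}{\refstepcounter{theorem}
\noindent{\bf Example \thetheorem} }{}

\numberwithin{equation}{section}

\title{Galois groups over $\F_q(t)$ in subexponential time}
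\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $q$ be a power of a prime $p$ and let $f$ be a separable
polynomial of degree $n$ over $\F_q(t)$. We give a randomized
algorithm which finds generators for the Galois group of $f$ in time
$\exp(O(n^{4/5}\log^3n))$ times a polynomial in $p$ and the length of
the input. If the irreducible factors of $f$ have bounded degree, the
running time is polynomial in $p$ and the length of the input. The
algorithm uses power residue symbols to compute the linear span of the
Galois group in modular permutation representations, and then recovers
the group from these spans.
\end{abstract}

\section{The problem} \label{prob}

Let $k_0$ be a field with $q$ elements and characteristic $p$. Let
$f\in k_0[t][T]$ be monic and separable of degree $n\ge2$ in $T$, and
of degree at most $d$ in $t$, where $d\ge1$. Any separable polynomial
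over $k_0(t)$ can be put in this form by rescaling its roots. Let $G$
be the Galois group of $f$ over $k_0(t)$, acting on the set $\Omega$ of
roots. If $P$ lies in a finite extension of $k_0$ and $f(P,T)$ is
separable, Hensel's lemma identifies $\Omega$ with the set of roots of
$f(P,T)$. By computing $G$ we mean finding such a $P$ together with
permutations which generate $G$. One element of $G$ is easy to find:

\begin{prop} \label{frob}
Let $k/k_0$ be an extension whose degree is a prime greater than $n$.
Let $P\in k$ be such that $f(P,T)$ is separable, and let $k'/k$ be a
finite extension in which $f(P,T)$ splits. Then $G$ is the Galois group
of $f$ over $k(t)$. It is generated by the Galois group $G_0$ of $f$
over $k'(t)$, which is normal in $G$, and the permutation
$x\mapsto x^{|k|}$ of the roots of $f(P,T)$.
\end{prop}

\proof The first claim holds because $[k:k_0]$ is prime to $|G|$. The
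roots of $f$ lie in $k'[[t-P]]$. Raising coefficients to the power
$|k|$ induces the given permutation of the roots, and also induces a
generator of $\Gal(k'(t)/k(t))$. \qed \medskip

The difficulty is to compute $G_0$. Adjoining the roots of $f$ one at a
time gives an algorithm whose running time is polynomial in the length
of the input and in $|G|$. Over number fields this is due to Landau
\cite{landau}, and with the factoring algorithm of \cite{akl} it
applies over $k_0(t)$. But $|G|$ can be as large as $n!$, and it can be
exponential in $n$ even when every irreducible factor of $f$ has degree
2. Finding an asymptotically faster algorithm is a long-standing
problem. See \cite{ak} and \cite[\S3]{hwl} for number fields; the
function field analogue is raised in \cite[\S1]{hwl}. Over
$\mathbb{Q}$ one can decide in polynomial time whether $G$ is solvable
\cite{lm} or nilpotent \cite{ak}, but these tests do not determine $G$.
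In practice one uses Stauduhar's method \cite{stau}, as developed by
Fieker and Kl\"uners \cite{fk} and, for function fields, by Sutherland
\cite{suth}. We know of no subexponential bound for any of these
methods.

In this paper we show that $G$ can be computed in time
$\exp(O(n^{4/5}\log^3n))$ times a polynomial in $p$, $d$ and $\log q$.
If the irreducible factors of $f$ have bounded degree, the first factor
can be replaced by a power of $n$ (Theorem~\ref{main}). No unproved
hypothesis is used. The algorithm is randomized and has a small
probability of error. We do not obtain a polynomial bound for all $f$,
and our bounds involve $p$ rather than $\log p$.

For a finite $G$-set $X$ and a prime $\ell$, let $\Lambda_\ell(X)$
denote the image of $\F_\ell[G]$ in $\End(\F_\ell[X])$. We call this
the {\em span} of $G$ on $X$. In sections~\ref{subdirect} and
\ref{recover} we prove that a permutation group can be recovered from
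its spans on a set of subexponential size. In
section~\ref{containment} we construct matrices of power residue
symbols which lie in the span of a Galois group. In section~\ref{equal}
we show that these matrices generate the whole span, which can
therefore be computed. The results are combined in section~\ref{algo}.

\section{Subdirect products and group algebras} \label{subdirect}

Let $s\ge2$, let $G_1,G_2,\dots$ be finitely many subgroups of $S_s$,
and let $\Pi$ be their product. For $u,u'\in\F_\ell[\Pi]$ write
$u\equiv_su'$ if $u$ and $u'$ have the same image in
$\F_\ell[\prod_{i\in I}G_i]$ whenever $|I|\le s$. Suppose $\rho$ is a
map from $\Pi$ to another such product, and that the $i$th coordinate
of $\rho(g)$ depends only on the $i$th coordinate of $g$. We then say
that $\rho$ is {\em coordinatewise}. The linear extension of a
coordinatewise map preserves $\equiv_s$, whether or not the map is a
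homomorphism.

\begin{lemma} \label{lgroup}
Suppose that $\Pi$ is an $\ell$-group. Let $G\le\Pi$ and $x\in\Pi$. If
there is $u\in\F_\ell[G]$ with $u\equiv_sx$ then $x\in G$.
\end{lemma}

\proof Let $J$ and $J_i$ be the augmentation ideals of $\F_\ell[\Pi]$
and $\F_\ell[G_i]$. Then
$\F_\ell[\Pi]=\bigoplus_I\bigotimes_{i\in I}J_i$. The components of
$u-x$ with $|I|\le s$ vanish, so $u-x\in J^{s+1}$. Set
$\Pi_j=\Pi\cap(1+J^j)$. Since $J^s$ kills every module of dimension $s$
we have $\Pi_s=1$.

We use the following theorem of Jennings \cite{jen}. The groups
$\Pi_j/\Pi_{j+1}$ are elementary abelian. Choose representatives $z$
for a basis of each, give $z-1$ the weight $j$, and order the
representatives by weight. Then the ordered products
$\prod_z(z-1)^{a_z}$ with $0\le a_z<\ell$ form a basis for
$\F_\ell[\Pi]$, and those of weight at least $i$ form a basis for
$J^i$.

Suppose $x\notin G$, and let $j<s$ be maximal with $x\in\Pi_jG$. After
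multiplying $x$ and $u$ by an element of $G$ we may assume
$x\in\Pi_j$. Then $x\notin(G\cap\Pi_j)\Pi_{j+1}$. Hence we can choose
the representatives so that they include $x$, and so that those lying
in $G$ give bases for all the groups $(G\cap\Pi_i)/(G\cap\Pi_{i+1})$.
There are $|G|$ products involving only representatives from $G$, so
these products form a basis for $\F_\ell[G]$. The basis element $x-1$
is not one of them, and it has weight $j<s$. Therefore
$x\notin\F_\ell[G]+J^{s+1}$, a contradiction. \qed

\begin{theorem} \label{local}
Let $G$ be a subgroup of $\Pi$ which projects onto each $G_i$, and let
$x\in\Pi$. Suppose that for each prime $\ell\le s$ there is
$u_\ell\in\F_\ell[G]$ with $u_\ell\equiv_sx$. Then $x\in G$.
\end{theorem}

\proof First suppose that $G$ is solvable. By Hall's theorem on Sylow
bases, $G=G(2)G(3)G(5)\cdots$ is a product of Sylow subgroups, one for
each prime $\ell\le s$. The projections of these subgroups are Sylow
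subgroups of $G_i$ with product $G_i$. By counting, each element of
$G_i$ has a unique factorization of this form. Taking the factor
belonging to $\ell$ in each coordinate gives a coordinatewise map
$\rho_\ell$ from $\Pi$ to a product of $\ell$-groups, with
$\rho_\ell(G)=G(\ell)$. Since
$\rho_\ell(u_\ell)\equiv_s\rho_\ell(x)$, Lemma~\ref{lgroup} gives
$\rho_\ell(x)\in G(\ell)$. Hence $x=\rho_2(x)\rho_3(x)\cdots$ lies in
$G$.

For nonsolvable $G$ we use induction on $|G|$. Let $N_0$ be the
solvable radical of $G$ and let $N_1/N_0$ be a minimal normal subgroup
of $G/N_0$. This group is perfect. Let $K_i$ be the kernel of
$G\ra G_i$. Let $I_0$ be the set of $i$ with $(K_i\cap N_1)N_0=N_1$,
and let $I_1$ be its complement. Thus $K_i\cap N_1\le N_0$ for
$i\in I_1$. If two normal subgroups of $N_1$ map onto $N_1/N_0$ then so
does their commutator, and hence so does their intersection. Therefore
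\[K=N_1\cap\bigcap_{i\in I_0}K_i\]
satisfies $KN_0=N_1$. In particular $I_1$ is not empty.

Let $S/N_0$ be a nontrivial Sylow subgroup of $N_1/N_0$ and let $G'$ be
the normalizer of $S$ in $G$. Then $G'\ne G$, and the Frattini argument
gives $G=N_1G'=KG'$. Choose a representative $\tau(gG')\in K$ for each
coset $gG'$, and define $\rho:G\ra G'$ by $\rho(g)=\tau(gG')^{-1}g$.
For $i\in I_0$ we have $\rho(g)_i=g_i$. For $i\in I_1$ we have
$[K_i,N_1]\le N_0$, and hence $K_i\le G'$. So in this case $g_i$
determines the coset $gG'$, and therefore determines $\rho(g)_i$. It
follows that $\rho$ extends to a coordinatewise map from $\Pi$ to the
product of the projections of $G'$. By the inductive hypothesis
$\rho(x)\in G'$.

Since $u_2\equiv_sx$, any two coordinates of $x$ agree with those of
some element of $G$. Hence the $x_i$ with $i\in I_1$ all determine the
same coset of $G'$. If $\tau$ is the representative of this coset then
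$x=\tau\rho(x)\in G$. \qed \medskip

\begin{example}
Let $\Pi=(S_2)^j$ and let $G$ consist of the elements with an even
number of nontrivial coordinates. Then $G$ and $\Pi$ have the same
orbits on $(j-1)$-tuples of points, so they cannot be told apart by
factoring over fields generated by fewer than $j-1$ roots. Their spans
over $\F_2$ already differ on the $2j$ points themselves. Linear
relaxations of the kind used in Theorem~\ref{local} appear in the study
of group constraint problems \cite{bg}. There the linear system is
built from local constraints, whereas our $u_\ell$ is a combination of
elements of $G$.
\end{example}

\section{Recovering a permutation group from its spans}
\label{recover}

Let $G$ be any permutation group on a set $\Omega$ of size $n\ge2$. As
in the moderately exponential isomorphism tests of Babai, Kantor and
Luks \cite{bkl}, we fix a small number of points so that only small
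blocks and large alternating groups remain. Let $w$ be an integer with
$1\le w\le n$, and set
\begin{equation} \label{param}
L=\max\{6,\lceil\log_2n\rceil\},\quad b=\lfloor nL/w\rfloor,\quad
M=4L^2w,\quad s=Mw.
\end{equation}
We write $G_\beta$ for the pointwise stabilizer of a tuple $\beta$. We
need two consequences of the classification of finite simple groups. A
primitive group of degree $m$ which does not contain $\Alt_m$ has order
less than $50m^{\sqrt m}$ \cite{mar}, and is not 6-transitive
\cite{cam}.

\begin{lemma} \label{tuple}
There is a tuple $\beta$ of at most $b$ points with the following
property. Each orbit $O$ of $G_\beta$ with $|O|>1$ has a system of
blocks of size less than $w$ such that the number $m$ of blocks, and
the group $W$ induced on them, satisfy one of these conditions:
\begin{enumerate}
\item $|O|\le s$ and $|W|\le M!$.
\item $m>M$ and $W$ contains $\Alt_m$.
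\end{enumerate}
\end{lemma}

\proof Start with the empty tuple. Suppose an orbit $O$ of $G_\beta$
has a system of at least two blocks, and that the action on these
blocks has a base of size at most $|O|/w$. Append to $\beta$ one point
from each block of the base, and charge $1/w$ to each point of $O$. The
new orbits inside $O$ have size at most $|O|/2$. Hence no point is
charged more than $L$ times, and the process stops with a tuple of
length at most $b$.

Now let $O$ be an orbit with $|O|>1$, and take a system of maximal
blocks, so that $W$ is primitive. Since $W$ has a base of size at most
$\min\{m,\log_2|W|\}$, both of these numbers exceed $|O|/w$. In
particular the blocks have size less than $w$. If $W$ contains
$\Alt_m$, then condition 1 or 2 holds according as $m\le M$ or $m>M$.
Otherwise
\[|O|/w<\log_2|W|<2L\sqrt{|O|}.\]
This gives $|O|<4L^2w^2=s$ and $|W|<2^M\le M!$. \qed \medskip

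Fix $\beta$ and block systems as in the lemma. Call an orbit {\em
large} if it satisfies condition 2. Let $\B$ be the partition of
$\Omega$ whose parts are the blocks of the large orbits and the orbits
which are not large. Every part has size at most $s$. Let $H$ be the
subgroup of $G_\beta$ which permutes the blocks of each large orbit
evenly. Let $\Hbar$ be the group induced by $H$ on $\B$, and let $H_0$
be the kernel of $H\ra\Hbar$.

The group $\Hbar$ is a subdirect product of alternating groups of
degree greater than $M$, so it is a product of diagonal subgroups. Call
two large orbits {\em linked} if they belong to the same diagonal.
Since $M>6$, there is then a unique $H$-equivariant bijection between
their sets of blocks. Its graph is one of the two orbits of $G_\beta$
on the product of these sets. For orbits which are not linked the
action on the product is transitive.

\begin{lemma} \label{split}
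There is a subgroup $C\le H$ mapping isomorphically onto $\Hbar$ such
that for each $B\in\B$ the setwise stabilizer $C_B$ acts trivially on
$B$.
\end{lemma}

\proof Let $C$ be minimal among the subgroups of $H$ which map onto
$\Hbar$. Then $C_0=C\cap H_0$ lies in the Frattini subgroup of $C$, so
it is nilpotent. It suffices to show that each $C_B$ acts trivially on
$B$, since this forces $C_0=1$.

The group $C_B/C_0$ is a product of alternating groups, none of which
is a section of the group induced by $C_B$ on $B$. Indeed, if $B$ lies
in a large orbit then their degrees are at least $M$, while $|B|<w$.
Otherwise their degrees exceed $M$, and we use condition 1. Hence $C_B$
and $C_0$ induce the same nilpotent group on $B$. Suppose this group is
nontrivial. Then $H^1(C_B,\F_\ell)\ne0$ for some $\ell$, so by
Shapiro's lemma $H^1(C,V)\ne0$, where $V=\F_\ell[C/C_B]$.

We claim that $H^1(\Hbar,V/V')=0$ for every submodule $V'$ of $V$. This
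is clear if $V/V'$ has trivial action, since $\Hbar$ is perfect.
Otherwise $V$ is the natural permutation module of one factor $\Alt_m$
of $\Hbar$, and $V'$ is zero or the line of constant vectors. The other
factors are perfect and act trivially, so they may be ignored. We have
$H^1(\Alt_m,V)=H^1(\Alt_{m-1},\F_\ell)=0$, and therefore
\[H^1(\Alt_m,V/\F_\ell)=
\ker\bigl(H^2(\Alt_m,\F_\ell)\ra H^2(\Alt_{m-1},\F_\ell)\bigr).\]
This kernel is zero, because the Schur multiplier of $\Alt_m$ has order
2 and the double cover does not split over $\Alt_{m-1}$. This proves
the claim.

Let $z:C\ra V$ be a cocycle. Its restriction to $C_0$ is a homomorphism
onto a submodule $V'$. By the claim we can change $z$ by a coboundary
so that it takes values in $V'$. The subgroup $\{g\in C:z(g)=0\}$ then
maps onto $\Hbar$, so it equals $C$. Thus $H^1(C,V)=0$, a
contradiction. \qed \medskip

If $\beta'=g\beta$ with $g\in G$, then the partition $g\B$ and the
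images $gO$ of the orbits depend only on $\beta'$. An {\em orientation}
of $\beta'$ is a choice, for each large $O$, of an ordering of the
blocks of $gO$ up to even permutations. Let $\Xi$ be the $G$-set of
pairs consisting of some $\beta'\in G\beta$ and an orientation of
$\beta'$. Fix $\xi_0\in\Xi$ above $\beta$; its stabilizer is $H$. Set
\begin{equation} \label{X}
X=\Xi\times\Omega^{s^2}.
\end{equation}
There are at most $b$ large orbits, so $|X|\le n^{2b+s^2}$.

We will also use this construction in a simpler case, in which
(\ref{param}) is not assumed. Here we are given $b\ge0$ and $s\ge2$
such that for some tuple $\beta$ of at most $b$ points all the orbits
of $G_\beta$ have size at most $s$. We then declare that no orbit is
large, so that $H=G_\beta$, and Lemma~\ref{split} holds with $C=1$. The
rest of this section applies to both cases.

\begin{prop} \label{extend}
Let $g_0\in G$ and set $\xi=g_0\xi_0$. Let $\Delta$ be a nonempty union
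of parts of $\B$, and let $x:\Delta\ra\Omega$ map each part
$B\subset\Delta$ bijectively onto $g_0B$. The following are equivalent:
\\[\medskipamount]
(a) $x$ extends to an element of $g_0H_0$.
\\[\medskipamount]
(b) For each prime $\ell\le s$ there is $u\in\Lambda_\ell(X)$ such that
$u[\xi_0,\omega]=[\xi,x\omega]$ for all $\omega\in\Delta^{s^2}$.
\end{prop}

\proof Clearly (a) implies (b). For the converse, multiply by
$g_0^{-1}$ to reduce to the case $g_0=1$. Lift $u$ to
$\sum u_gg\in\F_\ell[G]$ and keep only the terms with $g\in H$. Then
\begin{equation} \label{marg}
\sum_{g\in H}u_g[g|_S]=[x|_S]
\end{equation}
for each union $S\subset\Delta$ of at most $s$ parts, where both sides
are formal sums of maps $S\ra\Omega$.

For $g\in H$ let $c(g)\in C$ have the same image in $\Hbar$ as $g$, and
set $\rho(g)=c(g)^{-1}g\in H_0$. By Lemma~\ref{split} the restriction
$c(g)|_B$ depends only on the set $gB$, and is the identity if $gB=B$.
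Hence $\rho(g)|_S$ depends only on $g|_S$, and equals $x|_S$ when
$g|_S=x|_S$. So (\ref{marg}) remains true with $\rho(g)|_S$ in place of
$g|_S$. Taking $S=B$ shows that $x|_B$ is induced by an element of
$H_0$. Now apply Theorem~\ref{local} to the group induced by $H_0$ on
$\Delta$. \qed

\begin{theorem} \label{generators}
Given the orbits of $G$ on $\Omega^{b+s}$ one can construct the set $X$
of (\ref{X}). Given also bases for $\Lambda_\ell(X)$ for the primes
$\ell\le s$, one can find generators for $G$. Both steps take time
$n^{O(b+s^2)}$.
\end{theorem}

\proof For every tuple $\beta$ of length at most $b$ we know the orbits
of $G_\beta$ on $s$-tuples. In the simpler case this is enough to find
a suitable $\beta$. In the general case it lets us list the block
systems with blocks of size less than $w$, test for 6-transitivity on
the blocks, and list the group induced on an orbit of size at most $s$.
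So we can find $\beta$ and $\B$ by exhaustive search. The same data
give the links, and hence $\Hbar$. They also give the translates of the
orbits, parts and links for every $\beta'\in G\beta$. This constructs
$X$.

The orbit $G\xi_0$ can be read off from the positions of the nonzero
entries of the matrices in $\Lambda_2(X)$. Let $\xi\in G\xi_0$. The
elements of $G$ taking $\xi_0$ to $\xi$ induce precisely those
bijections from $\B$ to its translate which respect orbits, links and
orientations, because these bijections form a single $\Hbar$-orbit.
Such a bijection determines a coset $g_0H_0$. Condition (b) of
Proposition~\ref{extend} is a family of linear systems, and it can be
tested without knowing $g_0$. Therefore we can decide whether a partial
map $x$ extends to an element of $g_0H_0$. If it does, we find an
extension by adding one part at a time, trying at most $s!$ bijections
for each.

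In this way we find an element taking $\xi_0$ to $\xi$ for each
$\xi\in G\xi_0$, and lifts to $H$ of a set of generators for $\Hbar$.
For $H_0$ we use a stabilizer chain, as in \cite{fhl}. Number the parts
$B_1,B_2,\dots$. For each $j$ and each permutation $\pi$ of $B_j$, find
an element of $H_0$ which is trivial on $B_1,\dots,B_{j-1}$ and induces
$\pi$ on $B_j$, if there is one. Together these elements generate $G$.
\qed

\section{Containment} \label{containment}

Let $k$ be a finite field of characteristic $p$. Let $F\in k[t][T]$ be
monic and separable of degree $D$ in $T$, and of degree at most $d$ in
$t$. Let $X$ be the set of roots of $F$. Let $U$ be the affine line
with the zeros of the discriminant of $F$ removed; there are at most
$2Dd$ of these.

Let $\ell\ne p$ and $m>\max\{\ell,p\}$ be primes. Let $k'/k$ be a
finite extension containing $\mu_\ell$ and $\mu_m$, let
$\alpha\in U(k')$, and set $U'=U_{k'}\smallsetminus\{\alpha\}$. Let
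$\Gamma$ be the absolute Galois group of $k'(t)$ and let $G_0$ be the
group it induces on $X$. Let $E$ be the field generated over $\F_\ell$
by a primitive $m$th root of unity, and fix an injective character
$\chi:\mu_m\ra E^\times$. Set $V=E[X]$, and let $\Lambda\subset\End(V)$
be the $E$-span of $G_0$. We let $G_0$ act on $\End(V)$ and $\Lambda$
by left multiplication.

For $a\in k'^\times$ choose $y$ with $y^m=a(t-\alpha)$. If $W$ is an
$E[G_0]$-module, let $W(a)$ be its twist by the character
$\gamma\mapsto\chi(\gamma y/y)$ of $\Gamma$. This is a local system on
$U'$. Say that $a$ is {\em good} if $H^1(U',W(a))=0$ for every
composition factor $W$ of $V$. The same vanishing then holds for every
subquotient $W$ of $\End(V)\cong V^D$.

\begin{lemma} \label{good}
At most $6D^2d$ of the $m$ classes in $k'^\times/k'^{\times m}$ fail to
be good.
\end{lemma}

\proof Let $\overline U$ be the base change of $U'$ to an algebraic
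closure of $k'$. For each composition factor $W$ we have
$H^0(\overline U,W(a))=0$, since inertia at $\alpha$ acts by nontrivial
scalars. Hence $H^1(U',W(a))$ embeds in the space of Frobenius
invariants of $H^1(\overline U,W(a))$. The latter cohomology group does
not depend on $a$. As $a$ runs through the $m$ classes, the action of
Frobenius on it is multiplied by $m$ distinct scalars. So $W$ excludes
at most $\dim H^1(\overline U,W(a))$ classes.

Since $\overline U$ is affine, $H^2$ vanishes as well as $H^0$.
Therefore these dimensions add up to $\dim H^1(\overline U,V(a))$. This
is the dimension of $H^1$ of a tame local system of rank 1 on the cover
$F=0$ of $\overline U$. By the Grothendieck--Ogg--Shafarevich formula
\cite[V\,\S2]{milne} it is minus the Euler characteristic of that
cover. The genera of the components add up to at most $Dd$, and there
are at most $D(2Dd+2)$ punctures. Finally
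$2Dd+D(2Dd+2)\le6D^2d$. \qed \medskip

Let $Y$ be the smooth projective curve over $k'$ defined by $F(t,T)=0$
and $y^m=a(t-\alpha)$. It need not be connected. The group $\mu_m$ acts
on $Y$ by scaling $y$. This action preserves each component, since it
fixes the points above $\alpha$.

Identify $\mu_\ell$ with $\F_\ell$. By Kummer theory and Shapiro's
lemma, an invertible rational function $g$ on $Y$ has a class in
$H^1(\Gamma,\F_\ell[X\times\mu_m])$. The ring $\F_\ell[\mu_m]$ is a
product of fields, and $\chi$ identifies one of them with $E$. The
corresponding summand of $\F_\ell[X\times\mu_m]$ is $V(a)$, the
projection being $[x,\zeta]\mapsto\chi(\zeta)[x]$. Let
$\langle g\rangle\in H^1(\Gamma,V(a))$ be the projection of the class
of $g$.

Say that $Q\in U'(k')$ is {\em split} if $F(Q,T)$ splits over $k'$ and
$a(Q-\alpha)=y_Q^m$ for some $y_Q\in k'$. Let $X_Q$ be the set of roots
of $F(Q,T)$. The points of $Y$ above $Q$ are the pairs $(x,\zeta y_Q)$
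with $x\in X_Q$ and $\zeta\in\mu_m$. A place of $k'(t)^{sep}$ above $Q$
identifies $X$ with $X_Q$ and determines a choice of $y_Q$. Its
decomposition group acts trivially on $V(a)$, so $\langle g\rangle$
restricts to a homomorphism on this group. For a suitably normalized
generator $\tau$ of tame inertia we have
\begin{equation} \label{inertia}
\langle g\rangle(\tau)=\sum_{x,\zeta}\chi(\zeta)
\ord_{(x,\zeta y_Q)}(g)\,[x].
\end{equation}
Let $\lambda:k'^\times\ra\mu_\ell\cong\F_\ell$ be the power residue
symbol $z\mapsto z^{(|k'|-1)/\ell}$. If $g$ has no zero or pole above
$Q$, and $\phi$ is a Frobenius element of the place, then
\begin{equation} \label{symbol}
\langle g\rangle(\phi)=\sum_{x,\zeta}\chi(\zeta)
\lambda\bigl(g(x,\zeta y_Q)\bigr)\,[x].
\end{equation}

Let $\Pic^0(Y)$ be the group of classes of divisors which have degree 0
on every component. Write its order as $\ell^jh$ with $\ell\nmid h$.
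Let $e_0\in\Z[\mu_m]$ have coefficient sum 0 and reduce modulo $\ell$
to the idempotent of the factor $E$. Set $e=h^{\ell-1}e_0^{j+1}$. Then
$\chi(e)=1$.

\begin{lemma} \label{principal}
If $a$ is good then the divisor $e\cdot z$ is principal for every
$z\in Y(k')$.
\end{lemma}

\proof The group $H^1(Y,\mu_\ell)$ embeds in
$H^1(U',\F_\ell[X\times\mu_m])$. The image of $e_0$ on the latter group
is $H^1(U',V(a))=0$. Since $H^1(Y,\mu_\ell)$ maps onto
$\Pic^0(Y)[\ell]$, we see that $e_0$ kills $\Pic^0(Y)[\ell]$. Hence
$he_0^j$ kills $\Pic^0(Y)$, which contains the class of $e_0\cdot z$.
\qed \medskip

Suppose that $a$ is good, and let $P$ and $Q$ be distinct split points.
For $x\in X_P$ let $g_x$ be a function with divisor $e\cdot(x,y_P)$.
Define a linear map $u(P,Q):E[X_P]\ra E[X_Q]$ by
\begin{equation} \label{u}
u(P,Q)[x]=\sum_{x'\in X_Q}\sum_{\zeta\in\mu_m}\chi(\zeta)
\lambda\bigl(g_x(x',\zeta y_Q)\bigr)\,[x'].
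\end{equation}
Changing $y_Q$ multiplies $u(P,Q)$ by a nonzero scalar, which will not
matter. The entries of $u(P,Q)$ resemble values of the
Tate--Lichtenbaum pairing \cite{fr}. They involve only the curve $Y$,
and not the Galois closure.

\begin{prop} \label{contain}
Let $a$ be good and let $P$ be split. Identify $X_P$ with $X$ using a
place at which $y$ has the value $y_P$. Then there is a cocycle
$c_P:\Gamma\ra\Lambda(a)$ such that:
\begin{enumerate}
\item $c_P$ is unramified on $U'\smallsetminus\{P\}$, and takes a
generator of tame inertia at the chosen place to the identity matrix.
\item If $\phi$ is a Frobenius element of a place above a split point
$Q\ne P$, then $c_P(\phi)=u(P,Q)$. Here that place is used to choose
$y_Q$ and to identify $X_Q$ with $X$.
\end{enumerate}
In particular $u(P,Q)\in\Lambda$.
\end{prop}

\proof Cocycles representing the classes $\langle g_x\rangle$ form the
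columns of a cocycle $c_P:\Gamma\ra\End(V)(a)$. It has properties 1 and
2 by (\ref{inertia}) and (\ref{symbol}), and these properties are not
affected by adding a coboundary. The identity matrix lies in $\Lambda$,
so the image of $c_P$ in $(\End(V)/\Lambda)(a)$ is unramified on all of
$U'$. Since $a$ is good, this image is a coboundary. Hence we can
change $c_P$ by a coboundary so that its values lie in $\Lambda$. \qed

\section{Equality} \label{equal}

Split points of $U'(k')$ may be exponentially rare. However, a point of
the subfield $k$ splits $F$ over $k'$ as soon as $[k':k]$ is divisible
by the order of its Frobenius element. We show that the points of $k$
produce all of $\Lambda$, provided that $\alpha$ generates $k'$ over
$k$. For a single multiplicative character the next lemma is closely
related to Katz's estimate \cite{katz}.

\begin{lemma} \label{cheb}
There is an absolute constant $c$ with the following property. Let
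$k'=k(\alpha)$, let $N/k(t)$ be a finite Galois extension containing
$k'$, and let $Z/k'(t)$ be a finite Galois extension containing $N$.
Assume that $A=\Gal(Z/N)$ is generated by inertia groups above
$\alpha$, and that $Z/N$ is unramified above the other conjugates of
$\alpha$. Let $\tilde Z$ be the Galois closure of $Z/k(t)$, let $g$ be
its genus, and let $S\subset k$ contain the points of $k$ which ramify
in $\tilde Z$. Assume that
\[|k|>\bigl(g+[\tilde Z:k(t)]+|S|+1\bigr)^c.\]
Choose uniformly a point $Q\in k\smallsetminus S$ which splits
completely in $N/k'(t)$, and then a place of $Z$ above $Q$. Then each
element of $A$ is the Frobenius element of this place over $k'(t)$ with
probability between $1/(2|A|)$ and $2/|A|$.
\end{lemma}

\proof Set $r=[k':k]$. Let $Z=Z_0,\dots,Z_{r-1}$ be the conjugates of
$Z$ under the powers of a lift of the Frobenius automorphism of $k'/k$.
The inertia groups of $\tilde Z/N$ above the $i$th conjugate of
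$\alpha$ act trivially on $Z_j$ for $j\ne i$, and they generate a group
$A_i$ which maps isomorphically onto $\Gal(Z_i/N)$. Hence
$\Gal(\tilde Z/N)=\prod A_i$, and this group fixes the constant field
of $\tilde Z$.

Let $\Phi$ be the set of elements of $\Gal(\tilde Z/k(t))$ which raise
constants to the power $|k|$. Choose uniformly a point of
$k\smallsetminus S$ and a place of $\tilde Z$ above it. By the
Chebotarev theorem \cite[\S6.4]{fj}, if $c$ is large enough then each
$\phi\in\Phi$ is the Frobenius element with probability between
$2/(3|\Phi|)$ and $4/(3|\Phi|)$. The Frobenius element over $k'(t)$ is
$\phi^r$. The set of $\phi\in\Phi$ such that $\phi^r$ is trivial on $N$
is a union of cosets $A_0\phi$. Conjugation by $\phi$ permutes the
$A_i$ cyclically, so for $z\in A_0$ the element
\[(z\phi)^r=z\,(\phi z\phi^{-1})\cdots
(\phi^{r-1}z\phi^{1-r})\,\phi^r\]
has the same restriction to $Z$ as $z\phi^r$. Thus each element of $A$
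arises exactly once from each such coset. \qed \medskip

We return to the notation of section~\ref{containment}. Note that
$\Lambda$ is stable under transposition, since $G_0$ acts by
permutation matrices.

\begin{prop} \label{spanning}
Suppose that $k'=k(\alpha)$ has degree $r\ge2$ over $k$, that $a$ is
good, and that $\log|k|$ exceeds a suitable fixed power of
$Dd\ell mr$. Let $P_1,P_2\in U(k)$ be distinct split points, and
identify $X_{P_1}$ and $X_{P_2}$ with $X$ as in
Proposition~\ref{contain}. Choose $Q$ uniformly among the other split
points of $U(k)$. Then
\[v(Q)=u(P_2,Q)^{\mathsf T}\,u(P_1,Q)\]
lies in $\Lambda$. It lies outside any given proper subspace of
$\Lambda$ with probability at least $1/16$.
\end{prop}

\proof The product $v(Q)$ does not depend on how $X_Q$ is identified
with $X$. Hence it lies in $\Lambda$ by Proposition~\ref{contain}. The
cocycles $c_{P_1}$ and $c_{P_2}$ define a homomorphism
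\[\Gamma\ra(\Lambda\oplus\Lambda)\rtimes(\mu_m\times G_0).\]
Let $Z$ be the fixed field of its kernel, and let $N$ be the splitting
field of $F$ over $k'(t)$. Inertia at $\alpha$ maps onto $\mu_m$ and is
trivial in $G_0$, so $\Gamma$ maps onto $\mu_m\times G_0$. Inertia at
$P_1$ and $P_2$ gives the elements $(1,0)$ and $(0,1)$, which generate
$\Lambda\oplus\Lambda$ as a module over $\F_\ell[\mu_m\times G_0]$.
Therefore
\[A=\Gal(Z/N)=(\Lambda\oplus\Lambda)\rtimes\mu_m.\]
Since $\mu_m$ acts by nontrivial scalars, a normal subgroup of $A$
which maps onto $\mu_m$ is equal to $A$. So $A$ is generated by inertia
groups above $\alpha$. The other conjugates of $\alpha$ lie in
$U'\smallsetminus\{P_1,P_2\}$, where $Z$ is unramified.

We have $|A|\le m\ell^{2mD^2}$ and $[\tilde Z:k(t)]\le rD!\,|A|^r$. The
genus of $N$ is at most $(D!)^2d$. The extension $\tilde Z/N$ is tame,
and it ramifies above at most $2Dd+r+3$ geometric points. Hence the
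logarithms of the degree and genus of $\tilde Z$ are polynomially
bounded in $Dd\ell mr$, and Lemma~\ref{cheb} applies with $S$ the
complement of $U(k)\smallsetminus\{P_1,P_2\}$.

A point $Q$ as in that lemma is split if and only if its Frobenius
element lies in $\Lambda\oplus\Lambda$. If this element is $(z_1,z_2)$
then $v(Q)$ is a nonzero multiple of $z_2^{\mathsf T}z_1$. Let $\psi$
be a nonzero linear form on $\Lambda$. Then $\psi(z_2^{\mathsf T}z_1)$
is a nonzero bilinear form, so it is nonzero on at least a quarter of
all pairs. By Lemma~\ref{cheb} the probabilities of any two pairs
differ by a factor of at most 4. \qed \medskip

For $\ell=p$ we use instead the Cartier operators which occur in the
proof of Christol's theorem \cite{ckmr}.

\begin{prop} \label{charp}
Let $P\in U(k)$, let $k'/k$ be a finite extension which splits
$F(P,T)$, and let $G_0$ be the Galois group of $F$ over $k'(t)$. Then
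the $\F_p$-span $\Lambda_0$ of $G_0$ on $X_P$ can be computed in time
polynomial in $p$, $D$, $d$ and $\log|k'|$.
\end{prop}

\proof We may assume $P=0$ and $X\subset k'[[t]]$. Let $N=k'(t)(X)$ and
let $\Theta$ be the Vandermonde matrix with columns
$(1,x,\dots,x^{D-1})^{\mathsf T}$ for $x\in X$. Then $\Theta(0)$ is
invertible, and $G_0$ acts on $\Theta$ by right multiplication by
permutation matrices. Let $\Lambda_0^\perp$ be the orthogonal
complement of $\Lambda_0$ for the trace form, and let $\RR$ be the
module of matrices $C$ over $k'[t]$ with $\tr(C\Theta)=0$.

Applying $G_0$ to this equation shows that
$\RR\subset(\Lambda_0^\perp\otimes N)\Theta^{-1}$. The right side is
stable under $G_0$, so by Galois descent it is spanned by $\RR$. Since
$\RR$ is saturated, it follows that
\[\Lambda_0^\perp\otimes k'=\{C(0)\Theta(0):C\in\RR\}.\]
The annihilator of $\RR$ is $\Theta(\Lambda_0\otimes N)$. It has
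Pl\"ucker coordinates which are integral over $k'[t]$ and have degree
at most $D^3d$ at every infinite place. Hence the primitive Pl\"ucker
vector of $\RR$ has degree at most $D^3d$. The degrees of the elements
of a minimal basis of $\RR$ add up to the degree of this vector
\cite{forney}. So it suffices to find the elements of $\RR$ of degree
at most $D^3d$.

Let $\Theta^{(p)}$ be obtained by raising the entries of $\Theta$ to
the $p$th power. Reducing powers of $T$ modulo $F$ gives a matrix
$\Psi$ over $k[t]$ with $\Theta^{(p)}=\Psi\Theta$. Set
$\delta=\det\Psi$, which is nonzero at $t=0$, and set
$\Theta_1=\Theta/\delta$. Then $\Theta_1=\Psi_1\Theta_1^{(p)}$, where
$\Psi_1=\delta^{p-1}\Psi^{-1}$ has polynomial entries. For $0\le i<p$
define $\kappa_i(\sum a_jt^j)=\sum a_{pj+i}^{1/p}t^j$. Then
\[\kappa_i\bigl(\tr(C\Theta_1)\bigr)
=\tr\bigl(\kappa_i(C\Psi_1)\Theta_1\bigr).\]
The maps $C\mapsto\kappa_i(C\Psi_1)$ preserve the space of matrices of
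degree at most $\max\{D^3d,\deg\Psi_1\}$. A power series is zero if and
only if all its iterated images under the $\kappa_i$ have constant term
zero. Hence the intersection of $\RR$ with this space is the largest
subspace which is stable under these maps and on which
$\tr(C(0)\Theta_1(0))$ vanishes. It can be found by linear algebra over
$\F_p$. \qed

\begin{theorem} \label{spans}
There is a randomized algorithm with the following property. The input
consists of a monic separable $F\in k_0[t][T]$ of degree $D$ in $T$ and
degree at most $d$ in $t$, an upper bound $R$ for the orders of the
elements of its Galois group, a nonzero $\delta\in k_0[t]$, an integer
$s\ge2$, and $\eps\in(0,1)$. With probability at least $1-\eps$ the
output is a point $P$ such that $\delta(P)\ne0$ and $F(P,T)$ is
separable, together with bases for the spans $\Lambda_\ell(X_P)$ of the
Galois group for all primes $\ell\le s$. The running time is polynomial
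in $p$, $\log q$, $D$, $d$, $R$, $\deg\delta$, $s$ and $1/\eps$.
\end{theorem}

\proof Set $\eta=\eps/(5s)$ and let $m$ be the least prime greater than
$p$, $s$ and $12RD^2d/\eta$. Let $k/k_0$ have prime degree greater than
$D$. We take $k$ large enough that Proposition~\ref{spanning} applies
for all $\ell\le s$ and $r\le smR$, and that
$\eta|k|>3Rm+2Dd+\deg\delta$. A polynomially bounded degree suffices.
Choose $P\in k$ uniformly. Except with probability $\eta$ we have
$P\in U(k)$ and $\delta(P)\ne0$. Let $r_0\le R$ be the degree of the
splitting field of $F(P,T)$ over $k$. By Proposition~\ref{frob} it is
enough to compute the span of $G_0$, for some $k'$ containing this
splitting field, and multiply it by the powers of the Frobenius
permutation. For $\ell=p$ we use Proposition~\ref{charp}.

Let $\ell\ne p$, and let $k'/k$ have degree $r=(\ell-1)(m-1)r_0$.
Choose a generator $\alpha\in U(k')$ of $k'/k$ in a way which depends
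on $P$ only through $r_0$. Set $a=(P-\alpha)^{-1}$, so that $P$ is
split. Define the {\em type} of $P$ to be the pair consisting of $r_0$
and the class of $P-\alpha$ modulo $m$th powers. Points with the same
type as $P$ are split. There are at most $Rm$ types, so except with
probability $\eta$ there are at least $\eta|k|/(Rm)$ split points in
$U(k)$. We can then sample split points by trial.

Apply Lemma~\ref{cheb} with $N=k'(t)$ and $Z=N((t-\alpha)^{1/m})$. It
shows that each class modulo $m$th powers contains $Q-\alpha$ for at
most $2|k|/m$ points $Q\in k$. By Lemma~\ref{good}, summing over the
values of $r_0$, the probability that $a$ is not good is at most
$12RD^2d/m<\eta$.

Assume that none of these failures occurs. Set $P_1=P$, find another
split point $P_2$, and compute $v(Q)$ for $\lceil16D^2/\eta\rceil$
random split points $Q$. By Proposition~\ref{spanning} the expected
number of samples needed to span $\Lambda$ is at most $16D^2$. So our
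samples span $\Lambda$ except with probability $\eta$. In that case the
products $v(Q')^{\mathsf T}v(Q)$ span $\Lambda\subset\End(E[X_P])$.
These products can be formed without knowing the identification of
$X_{P_2}$ with $X_P$. The matrices in $\Lambda$ with entries in
$\F_\ell$ form the required span.

It remains to evaluate (\ref{u}) in polynomial time. The curve $Y$ has
the plane model $F(\alpha+y^m/a,T)=0$. By the theorem of Lauder and Wan
\cite{lw}, the zeta function of an affine plane curve over $k'$ can be
computed in time polynomial in $p$, $\log|k'|$ and the degree. The zeta
function of $Y$ differs from it by a factor whose zeros and poles are
roots of unity. The components of $Y$ are geometrically connected
because $P$ is split, so we obtain $|\Pic^0(Y)|$, and hence $e$. The
coefficients of $e$ have polynomially many digits. Riemann--Roch spaces
on $Y$ can be computed in polynomial time \cite{hess,diem}. Hence by
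doubling, adding and reducing divisors, as in Miller's algorithm
\cite{miller}, we obtain $g_x$ as a product of powers of polynomially
many functions of polynomially bounded degree. Its value at a point
above $Q$ is the corresponding product of leading coefficients with
respect to $t-Q$.

The expected running time is therefore polynomial. We stop the
computation if it exceeds this bound by a factor of $1/\eta$. The
probability of failure is then at most $5\eta$ for each $\ell$. \qed

\section{The algorithm} \label{algo}

We return to the polynomial $f$ and the group $G$ of
section~\ref{prob}.

\begin{theorem} \label{main}
There is a randomized algorithm which, given $f$ and $\eps\in(0,1)$,
computes $G$ correctly with probability at least $1-\eps$.
\\[\medskipamount]
(a) For every $f$ the running time is
\[(pd\log q/\eps)^{O(1)}\exp\bigl(O(n^{4/5}\log^3n)\bigr).\]
(b) Suppose we are also given $b\ge0$ and $s\ge2$ such that, after
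adjoining some $b$ roots of $f$, all the irreducible factors of $f$
have degree at most $s$. Then the running time can be taken to be
\[(pd\log q/\eps)^{O(1)}\,n^{O(b+s^2)}.\]
\end{theorem}

\proof In case (a) define $b$ and $s$ by (\ref{param}), with
$w=\lceil(n/L^3)^{1/5}\rceil$. Then $b+s^2=O(n^{4/5}L^{8/5})$. By
E.~Landau's bound for the order of a permutation, the elements of $G$
have order at most $R=\exp(O(\sqrt{n\log n}))$. In case (b) we use the
simpler case of section~\ref{recover}, and we may take $R=n^bs!$.

By Proposition~\ref{frob} we may replace $k_0$ by an extension of prime
degree greater than $n$. Thus we may assume that $k_0$ is large enough
for the choices below, and that $f(P_0,T)$ is separable for some
$P_0\in k_0$. Expand the roots of $f$ as power series in $t-P_0$ over
an extension of $k_0$ of degree at most $R$.

To a tuple $\omega\in\Omega^{b+s}$ attach the element
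$\sum_iz^i\omega_i$, where $z\in k_0$ is chosen so that these elements
are distinct at $t=P_0$. They are the roots of a monic polynomial
$F_1\in k_0[t][T]$ of degree at most $n^{b+s}d$ in $t$, which we
compute from the power series. Factor $F_1$ using \cite{akl}. The
irreducible factors correspond to the orbits of $G$ on $\Omega^{b+s}$.
So we know these orbits at $P_0$, and likewise at any point $P$ where
$F_1(P,T)$ is separable. By Theorem~\ref{generators} we can construct
the $G$-set $X=\Xi\times\Omega^{s^2}$. Since $X$ is described in terms
of orbits on tuples, it can be reconstructed at any such $P$.

We now attach a polynomial to $X$. For a block $B$ set
$\theta_B=\prod_{\omega\in B}(z_0-\omega)$, where $z_0\in k_0$ is
chosen so that distinct blocks give distinct values at $t=P_0$. Suppose
the blocks of a large orbit, listed according to an orientation, give
$\theta_1,\theta_2,\dots$. Attach to this orientation the value of the
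integer polynomial
\[\frac12\Bigl(\prod_{i<j}(\theta_i+\theta_j)
+\prod_{i<j}(\theta_i-\theta_j)\Bigr).\]
This is invariant under even permutations, and its values for the two
orientations differ by $\pm\prod_{i<j}(\theta_i-\theta_j)\ne0$. It can
be computed in any characteristic as the sum of the coefficients of the
even powers of $v$ in $\prod_{i<j}(\theta_i+v\theta_j)$. Each element
of $X$ is now encoded, $G$-equivariantly, by a vector whose entries are
roots of $f$ and values of this kind. Taking linear combinations of the
entries as before, we get a monic separable $F\in k_0[t][T]$ whose set
of roots is isomorphic to $X$. Its degree in $t$ is at most $|X|n^3d$.

Apply Theorem~\ref{spans} to $F$, with $\delta$ the discriminant of
$F_1$. This gives a point $P$ and the spans of $G$ on the roots of
$F(P,T)$ for all primes $\ell\le s$. Evaluating the formulas above at
the roots of $f(P,T)$ identifies the roots of $F(P,T)$ with $X$.
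Theorem~\ref{generators} then gives generators for $G$. Every step
takes time polynomial in $p$, $d$, $\log q$, $1/\eps$, $R$ and
$n^{b+s^2}$. \qed \medskip

\begin{remark}
Taking $b=0$ in (b), we see that for fixed $p$ the Galois group of the
normal closure of any number of separable extensions of $\F_q(t)$ of
bounded degree can be computed in randomized polynomial time.
\end{remark} \medskip

\begin{remark}
Suppose $G$ is known to be solvable. A solvable primitive group of
degree $m$ has order at most $m^4$ \cite{palfy}. Hence the process in
the proof of Lemma~\ref{tuple} ends with every orbit of size less than
$4Lw$. Taking $w=\lceil n^{1/3}\rceil$ and applying (b), we can replace
the exponential factor in (a) by $\exp(O(n^{2/3}\log^3n))$.
\end{remark} \medskip

\begin{remark}
Theorem~\ref{spans} relies on computing a class number, and generators
of principal divisors, on a curve of large genus in polynomial time. No
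such classical algorithm is known for number fields of large degree, so
our proof does not carry over to polynomials over $\mathbb{Q}$.
\end{remark}

\end{document}
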